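# A Lyapunov functional for the three-dimensional coral fertilization system: a short proof of Zheng's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Keller–Segel–Navier–Stokes model of coral fertilization with saturated tensor-valued sensitivity has an explicit family of Lyapunov functionals, which are nonincreasing for every incompressible velocity field. This gives a short proof of J. Zheng's theorems on global weak solvability, boundedness in the Stokes case, eventual smoothness and stabilization. The only results on differential equations that we quote are linear.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $\kappa\in\mathbb R$, $\phi\in W^{2,\infty}(\Omega)$ and $S\in C^2(\bar\Omega\times[0,\infty)^2;\mathbb R^{3\times3})$. We consider

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)-nm,\\
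c_t+u\cdot\nabla c&=\Delta c-c+m,\\
m_t+u\cdot\nabla m&=\Delta m-nm,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P&=\Delta u+(n+m)\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}\tag{1}
$$

with $(\nabla n-nS\nabla c)\cdot\nu=\partial_\nu c=\partial_\nu m=0$ and $u=0$ on $\partial\Omega$.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\bar v$ for the mean of $v$, $\mathbb P$ for the Helmholtz projection, $A$ for the Stokes operator in $L^2_\sigma$, and $V=W^{1,2}_{0,\sigma}$. The initial data satisfy

$$
0\le n_0,m_0\in C(\bar\Omega),\qquad 0\le c_0\in W^{1,\infty}(\Omega),\qquad u_0\in D(A^\gamma)\ \text{ for some }\gamma\in(\tfrac34,1).
$$

Fix $M>0$ with $c_0,m_0\le M$. We assume

$$
\sup_{x\in\bar\Omega,\ 0\le c\le M}|S(x,n,c)|\to0\qquad\text{as }n\to\infty. \tag{2}
$$

This holds under the hypothesis of [18], namely $|S|\le S_0(c)(1+n)^{-\alpha}$ with $\alpha>0$ and $S_0$ nondecreasing.

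The three scalar equations, with their boundary conditions, have the form

$$
v_t=\nabla\cdot(\nabla v-F)+g,\qquad (\nabla v-F)\cdot\nu=0, \tag{3}
$$

where

$$
F_n=nu+nS\nabla c,\quad F_c=cu,\quad F_m=mu,\qquad g_n=g_m=-nm,\quad g_c=m-c.
$$

A *weak solution* has the usual meaning. All integrands below are locally integrable, $u\in L^2_{loc}([0,\infty);V)$, and

$$
\begin{aligned}
-\iint v\psi_t-\int v_0\psi(0)&=\iint (F_v-\nabla v)\cdot\nabla\psi+g_v\psi\qquad(v=n,c,m),\\
-\iint u\cdot\varphi_t-\int u_0\cdot\varphi(0)&=\iint(\kappa\, u\otimes u-\nabla u):\nabla\varphi+(n+m)\nabla\phi\cdot\varphi
\end{aligned}
$$

for all $\psi\in C_c^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal $\varphi\in C_c^\infty(\Omega\times[0,\infty))$. Put

$$
d=|\nabla n|^2+|\nabla c|^2+|\nabla m|^2+|\nabla u|^2+(c-m)^2+nm .
$$

**Theorem.** *Problem (1) has a global weak solution with the following properties.*

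**(a)** *One has $n\ge0$, $0\le c,m\le M$, and*

$$
n\in L^\infty(0,\infty;L^p)\ \text{ for all }p<\infty,\qquad u\in L^\infty(0,\infty;L^2),\qquad \int_0^\infty\!\!\int_\Omega d<\infty .
$$

*Moreover $c,m\in L^2(\tau,T;W^{2,2})\cap L^4(\tau,T;W^{1,4})$ for $0<\tau<T<\infty$. One may take $\tau=0$ for $c$, and also for $m$ if $m_0\in W^{1,2}$.*

**(b)** *If $\kappa=0$, the solution is classical: $n,c,m,u\in C(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$ and $P\in C^{1,0}(\bar\Omega\times(0,\infty))$. For every $\tau>0$,*

$$
\sup_{t>0}\big(\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_\infty\big)+\sup_{t>\tau}\|m\|_{W^{1,\infty}}<\infty .
$$

*One may take $\tau=0$ if $m_0\in W^{1,\infty}$.*

**(c)** *For every $\kappa$ there are $T>0$ and $\iota\in(0,1)$ such that $n,c,m,u$ have finite norm in $C^{2+\iota,1+\iota/2}(\bar\Omega\times[T,\infty))$. As $t\to\infty$,*

$$
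(n,c,m,u)\to(\hat n,\hat m,\hat m,0)\quad\text{in }L^\infty(\Omega),\qquad \hat n=(\bar n_0-\bar m_0)_+,\quad \hat m=(\bar m_0-\bar n_0)_+ .
$$

**A necessary correction at $t=0$.** The theorem contains Theorems 1.1 and 1.2 of [18], with one correction. There, the two statements on derivatives of $m$ are printed with $\tau=0$ for merely continuous $m_0$. In that form they are false, and our conditions on $m_0$ cannot be weakened:

- A bound on $\|m(t)\|_{W^{1,\infty}}$ as $t\to0$ forces $m_0\in W^{1,\infty}$.
- Suppose a weak solution with the regularity in (a) has $m\in L^2(0,1;W^{2,2})$. If $\kappa=0$, then $u$ is bounded by (10) below. Hence $m_t\in L^2(0,1;L^2)$, which forces $m_0\in W^{1,2}$. For $\kappa\neq0$ one still has $m_t\in L^2(0,1;L^{3/2})$. This forces $m_0\in W^{s,3/2}$ for all $s<1$, which fails for general continuous functions.

Every other assertion of those two theorems is proved here under the original hypotheses.

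### Previous results

Espejo and Winkler [3] proved global classical solvability and stabilization in two dimensions for $S=I$. In three dimensions, Li, Pang and Wang [10] treated $\kappa=0$ with $\alpha\ge\frac13$ or small data. Htwe, Pang and Wang [7] treated the Navier–Stokes case with small data. Zheng constructed weak solutions for all $\alpha>0$ in [17] and obtained the stronger theorems above in [18]. Later work treats variants such as nonlinear diffusion [1] and the planar problem [19]. I know of no proof of these theorems simpler than the one in [18].

### What is new

The proof in [18] rests on $\int n^pe^{\beta c^2}$. That quantity satisfies a differential inequality with source terms, so boundedness, compactness and decay each need further arguments. We use instead

$$
\int_\Omega\frac{(n+N)^p}{h^{p-1}},\qquad h=9M^2-(c-m)^2-(m+M)^2,
$$

and show that it is **nonincreasing**. The weight $h$ is a bounded supersolution for all time, and the shift $N$ turns saturation into smallness. The table shows what this changes.

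| Task | In [18] | Here |
|---|---|---|
| Bounds for $n$ and $\nabla n$ | Level splitting, interpolation, ODE comparison, and a further estimate using $\nabla c\in L^4$ (Lemmas 3.1–3.3, 3.5) | One identity and one use of Young's inequality |
| Approximation | Two cut-offs of $S$ and a Yosida regularization | Projection of the convection term only |
| Stokes case | A separate six-step argument (Lemma 4.2) | A special case of the approximate problem |
| Decay and eventual control of $u$ | Componentwise decay and a contraction argument (Lemmas 4.3–4.10, 4.15) | Finite total dissipation and one scalar differential inequality |
| Eventual smoothness | Lemmas 4.11–4.14 | The bootstrap already used for existence |

Several ingredients are borrowed. Signal-dependent weights go back to Winkler [16] and Tao [14], and Zheng [18] combined them with saturation in this model. The form $\int h\,\Phi(n/h)$ is that of a general relative entropy [12]. The $W^{2,2}$ estimate in Section 5 is the standard one, also used in [18]. Section 6 follows Leray's eventual regularity argument [9], with the enstrophy inequality divided through as in [4].

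## 2. The Lyapunov functional

Let $p>1$. By (2) and the continuity of $S$, there is $N=N(p)\ge1$ such that

$$
n\,|S(x,n,c)|\le\frac{n+N}{M\sqrt{8p}}\qquad(x\in\bar\Omega,\ n\ge0,\ 0\le c\le M). \tag{4}
$$

**Lemma 1.** *Let $u\in C^{1,0}(\bar\Omega\times(0,T))$ be any solenoidal field vanishing on $\partial\Omega$. Let $n\ge0$ and $0\le c,m\le M$ solve the three scalar problems classically on $(0,T)$ and be continuous up to $t=0$. Then $\int_\Omega (n+N)^ph^{1-p}$ is nonincreasing, and*

$$
\|n(t)\|_p\le2\|n_0+N\|_p, \tag{5}
$$

$$
\int_0^T\!\!\int_\Omega\Big(|\nabla n|^2+|nS\nabla c|^2+|\nabla c|^2+|\nabla m|^2+(c-m)^2+nm\Big)\le C, \tag{6}
$$

*where $C$ is independent of $u$ and $T$.*

*Proof.* Clearly $4M^2\le h\le8M^2$ and $\partial_\nu h=0$. Let $L=\partial_t+u\cdot\nabla-\Delta$. We have $L(w^2)=2wLw-2|\nabla w|^2$, $L(c-m)=-(c-m)+nm$ and $Lm=-nm$. Therefore

$$
D:=Lh=2|\nabla(c-m)|^2+2|\nabla m|^2+2(c-m)^2+2(M-c+2m)\,nm .
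$$

All four terms are nonnegative, and $D\ge|\nabla c|^2$. Put $z=(n+N)/h$. Then (4) gives

$$
|nS\nabla c|^2\le\frac{h^2z^2}{8pM^2}\,D\le\frac{hz^2D}{p}. \tag{7}
$$

For any first-order derivative $\partial$,

$$
\partial(hz^p)=pz^{p-1}\partial n-(p-1)z^p\,\partial h .
$$

Use this with $\partial=\partial_t$, insert the equations for $n$ and $h$, and integrate over $\Omega$. The transport terms add up to $-\int u\cdot\nabla(hz^p)=0$. Integrating by parts and using $\nabla n-z\nabla h=h\nabla z$, we obtain

$$
\frac d{dt}\int hz^p=-p(p-1)\int z^{p-2}\,\nabla z\cdot\big(h\nabla z-nS\nabla c\big)-(p-1)\int z^pD-p\int z^{p-1}nm .
$$

By Young's inequality and (7),

$$
\nabla z\cdot nS\nabla c\le\tfrac12h|\nabla z|^2+\tfrac1{2p}z^2D .
$$

Hence

$$
\boxed{\ \frac d{dt}\int hz^p+\frac{p-1}2\int z^{p-2}\big(ph|\nabla z|^2+z^2D\big)+p\int z^{p-1}nm\le0 .\ } \tag{8}
$$

Since $h$ varies by at most a factor of $2$, we get $\int(n+N)^p\le2^{p-1}\int(n_0+N)^p$. This proves (5).

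For (6), take $p=2$. Then (8) bounds the space-time integrals of $|\nabla z|^2$, $z^2D$ and $znm$. Since $z\ge1/(8M^2)$, this controls the last four terms of (6). The second term is controlled by (7). The first is controlled because $\nabla n=h\nabla z+z\nabla h$ and $|\nabla h|^2\le10M^2D$. ∎

## 3. Linear theory and a bootstrap

Besides the basic $L^2$ theory of the heat and Stokes equations and the Aubin–Lions lemma (see [8, 15]), we use the following linear facts.

**Semigroup bounds.** The Neumann heat kernel $G$ is symmetric and nonnegative, has unit mass, and satisfies $|\nabla_xG|\le Ct^{-2}e^{-|x-y|^2/(Ct)}$ for $0<t\le1$ [2]. Write $e^{t\Delta}\nabla\cdot F=-\int\nabla_yG\cdot F\,dy$, which encodes the boundary condition in (3). Then $e^{t\Delta}$ is a contraction on $L^\infty$, and for $0<t\le1$,

$$
\|\nabla e^{t\Delta}v\|_\infty\le C\min\{\|\nabla v\|_\infty,\ t^{-1/2}\|v\|_\infty\},\qquad
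\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-1/2}\|F\|_\infty . \tag{9}
$$

Also $D(A^\gamma)\hookrightarrow C(\bar\Omega)\cap V$, and $\|A^\gamma e^{-tA}\|\le Ct^{-\gamma}e^{-\lambda t}$ for some $\lambda>0$. Thus Duhamel's formula gives

$$
\|A^\gamma u(t)\|_2\le\|A^\gamma u_0\|_2+C\,\|u_t+Au\|_{L^\infty(0,t;L^2)} . \tag{10}
$$

**Regularity away from the initial time.** Fix $I=(a,b)$ with $b\le\infty$. We use two classes of functions on $\Omega\times I$.

- $\mathcal L^q$ consists of the functions lying in $L^\infty(a',b;L^q)$ for every $a'\in I$.
- $\mathcal C^j$ consists of the functions which, for every $a'\in I$, have finite norm in $C^{j+\theta,(j+\theta)/2}(\bar\Omega\times[a',b))$ for some $\theta\in(0,1)$.

The classes $\mathcal C^0$ and $\mathcal C^1$ are stable under products and under composition with $C^2$ functions. The gradient maps $\mathcal C^{j+1}$ into $\mathcal C^j$.

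Let $v\in\mathcal L^2\cap L^2_{loc}(I;W^{1,2})$ solve (3) weakly, with given $F$ and $g$.

- **(H1)** If $F,g\in\mathcal L^4$, then $v\in\mathcal C^0$.
- **(H2)** If $g\in\mathcal C^0$ and $F\in\mathcal C^j$ with $j\in\{0,1\}$, then $v\in\mathcal C^{j+1}$.

Let $u\in\mathcal L^2\cap L^2_{loc}(I;V)$ solve $u_t-\Delta u+\nabla P=f$ weakly, with given $f$.

- **(S1)** If $f\in\mathcal L^q$ with $1<q<\infty$, then $\nabla u\in\mathcal L^r$ whenever $\frac1r>\frac1q-\frac13$. If $q>3$, then $u\in\mathcal C^1$.
- **(S2)** If $f\in\mathcal C^0$, then $u\in\mathcal C^2$ and $\nabla P\in\mathcal C^0$.

Facts (H1) and (S1) are the smoothing properties of analytic semigroups [5, 6]. Duhamel's formula makes $v$ $\theta$-Hölder in time with values in $H^{2\beta,4}$ if $\beta+\theta<\frac12$. It makes $u$ $\theta$-Hölder in time with values in $H^{2\beta,q}$ if $\beta+\theta<1$. Sobolev embedding then gives the stated conclusions.

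Facts (H2) and (S2) are the linear Schauder estimates, applied after a cut-off in time. See [11] for $j=0$, [8, Theorem IV.5.3] for $j=1$, and [13] for the Stokes system. In (S2) one may replace $f$ by $\mathbb Pf$, since $\mathbb P$ preserves $\mathcal C^0$ after lowering $\theta$. All these estimates are invariant under time translation, which gives the uniformity when $b=\infty$.

**Lemma 2.** *Let $n,c,m\in L^2_{loc}(I;W^{1,2})$ solve the three scalar problems weakly on $I$, with $n\ge0$ and $0\le c,m\le M$. Let $u\in\mathcal L^2\cap L^2_{loc}(I;V)$ be a weak solution of*

$$
u_t-\Delta u+\nabla P=(n+m)\nabla\phi-w .
$$

*If $n,w\in\mathcal L^4$, then $u\in\mathcal C^1$ and $n,c,m\in\mathcal C^2$. If in addition $w=\kappa(u\cdot\nabla)u$, then $u\in\mathcal C^2$ and $\nabla P\in\mathcal C^0$.*

*Proof.* By (S1), $u\in\mathcal C^1$. By (H1), $c,m\in\mathcal C^0$. Thus $g_c\in\mathcal C^0$, and for $j=0,1$ the flux $F_c=cu$ lies in $\mathcal C^j$ as soon as $c$ does. Two applications of (H2) give $c\in\mathcal C^2$, so $\nabla c\in\mathcal C^1$.

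By (2), $S$ is bounded for $c\le M$. Hence $F_n\in\mathcal L^4$, and (H1) gives $n\in\mathcal C^0$. Now $nm\in\mathcal C^0$, and for $v\in\{n,m\}$ and $j=0,1$ the flux $F_v$ lies in $\mathcal C^j$ as soon as $v$ does. Two applications of (H2) give $n,m\in\mathcal C^2$.

Finally, $\nabla\phi$ is Lipschitz and $(u\cdot\nabla)u\in\mathcal C^0$, so the last assertion follows from (S2). ∎

## 4. The Stokes case and the approximate problems

Let $\Pi_k$ be the $L^2$-orthogonal projection onto the span of the first $k$ eigenfunctions of $A$. It does not increase $\|u\|_2$, $\|\nabla u\|_2$ or $\|Au\|_2$. We keep the scalar equations unchanged and replace the fluid equation by

$$
u_t+Au+\kappa B_k(u)=f:=\mathbb P[(n+m)\nabla\phi],\qquad B_k(u)=\Pi_k\big[(\Pi_ku\cdot\nabla)\Pi_ku\big]. \tag{11}
$$

Then $\int B_k(u)\cdot u=0$ and $\|B_k(u)\|_\infty\le C_k\|u\|_2^2$. For $\kappa=0$ this is the original problem. Since $\mathbb P$ annihilates gradients,

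$$
f=-\mathbb P[\phi\,\nabla(n+m)]. \tag{12}
$$

Let $Y=W^{1,\infty}$ if $m_0\in W^{1,\infty}$, and $Y=C(\bar\Omega)$ otherwise. Put

$$
X=C(\bar\Omega)\times W^{1,\infty}\times Y\times D(A^\gamma).
$$

**Proposition 3.** *For each $k$, the modified problem has a global solution $(n,c,m,u)$ which is continuous on $\bar\Omega\times[0,\infty)$ and bounded in $X$ uniformly in time. It satisfies $n\ge0$ and $0\le c,m\le M$. On $I=(0,\infty)$ one has $n,c,m\in\mathcal C^2$ and $u\in\mathcal C^1$. For every $p<\infty$, with constants independent of $k$,*

$$
\sup_{t>0}\|n\|_p\le C_p,\qquad \sup_{t>0}\|u\|_2^2+\int_0^\infty\!\!\int_\Omega\big(d+|nS\nabla c|^2+|f|^2\big)\le C . \tag{13}
$$

*Proof. Local existence.* Extend $S$ by $S(x,n_+,c_+)$, and consider the integral equations

$$
\begin{aligned}
v(t)&=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}(g_v-\nabla\cdot F_v)\,ds\qquad(v=n,c,m),\\
u(t)&=e^{-tA}u_0+\int_0^te^{-(t-s)A}\big(f-\kappa B_k(u)\big)\,ds .
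\end{aligned}
$$

For the components measured in $W^{1,\infty}$, write $\nabla\cdot F_v=u\cdot\nabla v$. These transport terms and all $F_v,g_v$ are Lipschitz maps from bounded subsets of $X$ into $L^\infty$. Likewise $f-\kappa B_k(u)$ is Lipschitz from bounded subsets of $X$ into $L^2_\sigma$.

By (9) and the bound on $A^\gamma e^{-tA}$, the integral terms have Lipschitz constant $O(\tau^{1-\gamma})$ on each ball of $C_b((0,\tau];X)$. Banach's fixed point theorem gives a solution for a time $\tau$ depending only on $k$ and on a bound for the $X$-norm of the data. It extends to a maximal interval $[0,T^*)$, and $T^*=\infty$ if its $X$-norm stays bounded.

The solution is continuous on $\bar\Omega\times[0,T^*)$. For $b<T^*$, linear $L^2$ theory shows that $n,c,m$ are the variational solutions of (3) on $(0,b)$, and that $u_t,Au\in L^2(0,b;L^2)$. The drifts $u$ and $u+S\nabla c$ are bounded there. Testing with $n_-$ and $m_-$ and using Gronwall's lemma gives $n,m\ge0$. Testing with $(m-M)_+$, $c_-$ and $(c-M)_+$ then gives $0\le c,m\le M$.

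*Estimates.* Lemma 2, applied on each $(0,b)$, shows that $n,c,m$ are classical. So Lemma 1 applies on $(0,T^*)$. By (6) and (12), $\int_0^{T^*}\|f\|_2^2\le C$. Testing (11) with $u$ and using Poincaré's inequality gives

$$
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|f\|_2^2 .
$$

This proves (13) on $(0,T^*)$.

*Global existence.* By (13), both $n$ and $B_k(u)$ lie in $L^\infty(0,T^*;L^4)$. Hence (10) bounds $\|A^\gamma u\|_2$. Lemma 2, now applied on $I=(0,T^*)$, bounds $n,c,m$ in $C^2(\bar\Omega)$ for $\tau\le t<T^*$. On $(0,\tau]$ the solution is bounded in $X$ by construction. It is therefore bounded in $X$ on $(0,T^*)$, and $T^*=\infty$. ∎

**Proof of (b).** For $\kappa=0$, Proposition 3 and the last assertion of Lemma 2 give a classical solution with the stated bounds. In this case we use that one solution for every $k$ below, so (a) and (c) will hold for it as well. ∎

## 5. Weak solutions: proof of (a)

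Denote the solutions from Proposition 3 by $(n_k,c_k,m_k,u_k)$, and fix $T<\infty$.

**Passage to the limit.** We have $\|n_ku_k\|_2\le C\|n_k\|_3\|\nabla u_k\|_2$. So (13) bounds every $F_v$ and $g_v$ in $L^2(\Omega\times(0,T))$. The time derivatives of $n_k,c_k,m_k$ are therefore bounded in $L^2(0,T;(W^{1,2})^*)$.

For $\varphi\in V$,

$$
\int B_k(u_k)\cdot\varphi=-\int(\Pi_ku_k\otimes\Pi_ku_k):\nabla\Pi_k\varphi,\qquad
\|\Pi_ku_k\|_4^2\le C\|u_k\|_2^{1/2}\|\nabla u_k\|_2^{3/2}. \tag{14}
$$

Hence $\partial_tu_k$ is bounded in $L^{4/3}(0,T;V^*)$.

By the Aubin–Lions lemma and a diagonal argument, a subsequence converges to some $(n,c,m,u)$ almost everywhere and in $L^2(\Omega\times(0,T))$ for every $T$. The gradients converge weakly in $L^2$. From now on $k$ runs through this subsequence. The pointwise bounds and the bounds for $n$, $u$ and $d$ in (13) pass to the limit by lower semicontinuity.

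Products of two unknowns converge in $L^1$. Since $S$ is bounded and continuous for $c\le M$, we have $n_kS(x,n_k,c_k)\to nS(x,n,c)$ in $L^2$. Thus the chemotactic flux converges weakly in $L^1$.

Finally, $\Pi_ku_k\to u$ in $L^2$. By (14), $\Pi_ku_k\otimes\Pi_ku_k\rightharpoonup u\otimes u$ in $L^{4/3}(0,T;L^2)$. For each test field, $\Pi_k\varphi\to\varphi$ in $L^4(0,T;V)$. So the convection term converges too, and the limit is a weak solution.

**Second derivatives.** Let $v$ be $c_k$ or $m_k$. Since $0\le v\le M$ and $\partial_\nu v=0$,

$$
\|\nabla v\|_4^4=-\int v\,\nabla\cdot(|\nabla v|^2\nabla v)\le CM\|\nabla v\|_4^2\|D^2v\|_2 .
$$

Together with elliptic regularity for the Neumann problem, this gives

$$
\|\nabla v\|_4^2+\|D^2v\|_2\le C\|\Delta v\|_2 . \tag{15}
$$

Testing the equation for $v$ with $-\Delta v$ yields

$$
\frac12\frac d{dt}\|\nabla v\|_2^2+\|\Delta v\|_2^2=-\int\nabla u_k:(\nabla v\otimes\nabla v)-\int g_v\Delta v
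\le C\big(\|\nabla u_k\|_2+1\big)\|\Delta v\|_2 .
$$

By Young's inequality and (13), for $0<s<T$,

$$
\int_s^T\|\Delta v\|_2^2\le\|\nabla v(s)\|_2^2+C(1+T). \tag{16}
$$

Average (16) over $s\in(0,\tau)$ and use (13) and (15). This bounds $v$ in $L^2(\tau,T;W^{2,2})\cap L^4(\tau,T;W^{1,4})$, uniformly in $k$.

If $v_0\in W^{1,2}$, then $v\in C([0,T];W^{1,2})$, because $v_t-\Delta v\in L^2(\Omega\times(0,T))$ for each fixed $k$. We may then take $s=0$ in (16). These bounds pass to the limit, which proves (a). ∎

## 6. Eventual smoothness and convergence: proof of (c)

**The velocity is eventually bounded in $V$.** Let $y_k=\|\nabla u_k\|_2^2$, and let $f_k$ be the force in (11). The Sobolev and interpolation inequalities give

$$
\|B_k(u_k)\|_2\le\|\Pi_ku_k\|_6\|\nabla\Pi_ku_k\|_3\le Cy_k^{3/4}\|Au_k\|_2^{1/2}.
$$

Testing (11) with $Au_k$ and using Young's inequality, we get $y_k'\le Ky_k^3+\|f_k\|_2^2$, with $K$ independent of $k$. Dividing by $1+y_k^2$ gives

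$$
(\arctan y_k)'\le Ky_k+\|f_k\|_2^2 .
$$

Let $j\in\mathbb N$ and $t\in[j+1,j+2]$. Integrate from $s$ to $t$, use $\arctan y_k(s)\le y_k(s)$, and average over $s\in(j,j+1)$. The result is

$$
\arctan y_k(t)\le a_{jk}:=\int_j^{j+2}\big((K+1)y_k+\|f_k\|_2^2\big).
$$

By (13), $\sum_ja_{jk}\le C$ for all $k$. Fatou's lemma gives $\sum_j\liminf_ka_{jk}\le C$. So there is $j_0$ such that $\liminf_ka_{jk}<\pi/4$ for every $j\ge j_0$.

For each such $j$, infinitely many $k$ satisfy $y_k\le1$ on $[j+1,j+2]$. Since the whole chosen subsequence $\nabla u_k$ converges weakly to $\nabla u$, we conclude that

$$
\|\nabla u(t)\|_2\le1\qquad\text{for a.e. }t\in I:=(j_0+1,\infty).
$$

**Smoothness.** We now work with the limit solution on $I$. Put $w=\kappa(u\cdot\nabla)u$. By (a), $(n+m)\nabla\phi\in\mathcal L^4$. We improve the integrability of $w$ twice.

1. Since $\nabla u\in\mathcal L^2$ and $u\in\mathcal L^6$, we have $w\in\mathcal L^{3/2}$. By (S1), $\nabla u\in\mathcal L^r$ for all $r<3$. Hence $u\in\mathcal L^s$ for all $s<\infty$, and $w\in\mathcal L^2$.
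2. By (S1) again, $\nabla u\in\mathcal L^4$. Hence $u\in\mathcal L^\infty$, and $w\in\mathcal L^4$.

Lemma 2 now gives $n,c,m,u\in\mathcal C^2$. This is the asserted regularity, with $T=j_0+2$.

**Convergence.** On $\bar\Omega\times[T,\infty)$ the function $d$ is nonnegative, integrable and uniformly continuous. Therefore $\|d(\cdot,t)\|_\infty\to0$ as $t\to\infty$. By Poincaré's inequality in $L^\infty$ and the boundary condition for $u$,

$$
n-\bar n\to0,\qquad m-\bar m\to0,\qquad c-m\to0,\qquad u\to0,\qquad nm\to0
$$

uniformly in $\Omega$. It follows that $\bar n\,\bar m\to0$, and so $\min\{\bar n,\bar m\}\to0$.

Testing the equations for $n$ and $m$ with functions of $t$ alone shows that $\bar n-\bar m=\bar n_0-\bar m_0$. Consequently

$$
\bar n=\hat n+\min\{\bar n,\bar m\}\to\hat n,\qquad \bar m=\hat m+\min\{\bar n,\bar m\}\to\hat m .
$$

This proves (c) and completes the proof of the theorem. ∎

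## References

1. F. Dai, B. Liu, Boundedness and asymptotic behavior in a 3D Keller–Segel–Stokes system modeling coral fertilization with nonlinear diffusion and rotation, *CSIAM Trans. Appl. Math.* 3 (2022), 515–563.
2. S. D. Eidel'man, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, *Trans. Moscow Math. Soc.* 23 (1970), 179–242.
3. E. Espejo, M. Winkler, Global classical solvability and stabilization in a two-dimensional chemotaxis–Navier–Stokes system modeling coral fertilization, *Nonlinearity* 31 (2018), 1227–1259.
4. C. Foias, C. Guillopé, R. Temam, New a priori estimates for Navier–Stokes equations in dimension 3, *Comm. Partial Differential Equations* 6 (1981), 329–359.
5. Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, *Math. Z.* 178 (1981), 297–329; Domains of fractional powers of the Stokes operator in $L_r$ spaces, *Arch. Rational Mech. Anal.* 89 (1985), 251–265.
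6. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
7. M. Htwe, P. Y. H. Pang, Y. Wang, Asymptotic behavior of classical solutions of a three-dimensional Keller–Segel–Navier–Stokes system modeling coral fertilization, *Z. Angew. Math. Phys.* 71 (2020), article 90.
8. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
9. J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, *Acta Math.* 63 (1934), 193–248.
10. J. Li, P. Y. H. Pang, Y. Wang, Global boundedness and decay property of a three-dimensional Keller–Segel–Stokes system modeling coral fertilization, *Nonlinearity* 32 (2019), 2815–2847.
11. G. M. Lieberman, Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions, *Ann. Mat. Pura Appl.* 148 (1987), 77–99.
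12. P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, *J. Math. Pures Appl.* 84 (2005), 1235–1260.
13. V. A. Solonnikov, Estimates for solutions of nonstationary Navier–Stokes equations, *J. Soviet Math.* 8 (1977), 467–529.
14. Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, *J. Math. Anal. Appl.* 381 (2011), 521–529.
15. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
16. M. Winkler, Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity, *Math. Nachr.* 283 (2010), 1664–1673.
17. J. Zheng, Global weak solutions in a three-dimensional Keller–Segel–Navier–Stokes system modeling coral fertilization, arXiv:1905.08647.
18. J. Zheng, A new result for the global existence (and boundedness), regularity and stabilization of a three-dimensional Keller–Segel–Navier–Stokes system modeling coral fertilization, arXiv:1907.11823.
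19. J. Zheng, K. Li, Some further progress for existence and boundedness of solutions to a two-dimensional chemotaxis-(Navier–)Stokes system modeling coral fertilization, arXiv:2405.17175.
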